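\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\dv}{div}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}[Lemma]{Proposition}

\begin{document}
\title{Limit shapes and interlacing polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\section{Introduction}

\subsection{Overview}

In this paper we give an elementary proof of the theorem of Kenyon and
Okounkov \cite[Theorem 2]{KO} that the limit shape of lozenge tilings of a
polygon with $3d$ sides is governed by a plane curve of degree $d$ and genus
zero. The proof covers every feasible polygon of their class, with or without
a volume constraint.

We parameterize the curve by three polynomials with interlacing roots. Every
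point of the plane then defines a polynomial of degree $d$ whose signs at
those roots can be read off the polygon. The intermediate value theorem
locates all $d$ of its roots if the point is outside the polygon, and all but
two if it is inside. This one count does most of the work. It gives the
nondegeneracy and compactness needed to construct the curve, and the two
remaining roots give both the limit shape and the proof that it is a
minimizer.

\subsection{Variational principle}

We keep the notation of \cite{KO} and project $\R^3$ to the plane by
$$
(x,y)=(x_3-x_1,\,x_3-x_2)\,.
$$
Let $C\subset\R^3$ be a closed polygonal contour that projects one-to-one onto
the boundary of an open polygon $\Omega$. A Lipschitz function $g$ on
$\overline\Omega$ is \emph{admissible} if the graph $x_3=g(x,y)$ has boundary
$C$ and $\nabla g$ lies almost everywhere in the triangle $\Delta$ with
vertices $(0,0)$, $(1,0)$, $(0,1)$. The contour is \emph{feasible} if such a
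function exists. Given $c\in\R$, the \emph{limit shape} $h$ is the admissible
function minimizing
$$
\cE(g)=\int_\Omega\big(\sigma(\nabla g)+c\,g\big)\,dx\,dy\,,
$$
see \cite{CKP,KO}. Here
$$
\sigma(s,t)=L(s)+L(t)+L(1-s-t)\,,\qquad
L(s)=\int_0^s\log(2\sin\pi\tau)\,d\tau\,.
$$
The surface tension $\sigma$ is continuous on $\Delta$ and strictly convex in
its interior. A minimizer exists by convexity and compactness. Its uniqueness
is well known and will also come out of our proof.

For $w\ne0,1$ in the closed upper half-plane and $z=1-w$, put
$$
n(w)=\tfrac1\pi(\arg w,-\arg z)\,,\qquad \xi(w)=(\log|z|,\log|w|)\,,
$$
with $\arg w$ and $-\arg z$ in $[0,\pi]$. The property of $\sigma$ that we
need is
\begin{equation}\label{sub}
\sigma(v)>\sigma(n(w))+\xi(w)\cdot(v-n(w))\,,\qquad
v\in\Delta\,,\quad v\ne n(w)\,.
\end{equation}
Indeed, for nonreal $w$ the law of sines gives $\xi=\nabla\sigma(n)$, and the
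weak inequality extends to real $w$ by continuity. Equality would make $\xi$ a
subgradient along a segment. This is excluded inside $\Delta$ by strict
convexity, and on an edge of $\Delta$ because the normal derivative of
$\sigma$ is infinite there.

The \emph{liquid region} is the largest open set on which $h$ is $C^1$ with
gradient in the interior of $\Delta$. Since $n$ is a homeomorphism of the open
upper half-plane onto that interior, the equation $\nabla h=n(w)$ defines
continuous functions $w$ and $z=1-w$ on the liquid region.

\subsection{Algebraic solutions}

As in \cite[Section 3.2]{KO}, we assume that $C$ has $3d$ sides in coordinate
directions and that their slopes in the plane repeat in the order
$0,1,\infty$ counterclockwise. The two sides at each corner span a plane. We
call $C$ \emph{generic} if these $3d$ planes are distinct. To treat all values
of $c$ together, we write
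$$
[x]=\frac{e^{cx}-1}{c}\,,\qquad [x]=x\quad\text{for } c=0\,.
$$

\begin{Theorem}\label{main}
Let $C$ be feasible and $c\in\R$. There is a nonzero real homogeneous
polynomial $Q$ of degree $d$ such that, in the liquid region,
\begin{equation}\label{Q}
Q\big(\zeta,\ \omega,\ -[x]\zeta-[y]\omega\big)=0\,,\qquad
\zeta=e^{-cx}z\,,\quad\omega=e^{-cy}w\,.
\end{equation}
Every irreducible component of the curve $Q=0$ has genus zero. If $C$ is
generic, then $Q$ is irreducible.
\end{Theorem}

For $c\ne0$ the third argument equals $(\zeta+\omega-1)/c$, so \eqref{Q} is an
equation of degree $d$ between $e^{-cx}z$ and $e^{-cy}w$. For $c=0$ it makes
$xz+yw$ an algebraic function of $z$. These are the two forms of the equation
in \cite{KO}. For nongeneric contours ``genus zero'' has to be read component
by component, as we have stated it. The example in Section \ref{s_ex} shows
that $Q$ can be reducible even in the interior of the set of feasible
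contours, a case missed in \cite[Section 3.3.5]{KO}.

\subsection{Earlier work}

The proof in \cite{KO} builds the curve for $c\gg0$ from a tropical curve and
then deforms it. We keep this plan and this tropical curve, and Lemmas
\ref{sum} and \ref{open} below are polynomial versions of two arguments given
there. We dispense with the rest of that proof: patchworking of nodal curves,
tropical intersections with lines, the singularities of winding curves, the
moduli of rational curves with their degenerations, and the approximation
argument for minimality. No result of \cite{KO} is assumed. Another proof,
without the volume term but for much more general dimer models, is due to
Astala, Duse, Prause, and Zhong \cite{ADPZ}. It rests on the regularity theory
of De Silva and Savin \cite{DS} and on the analysis of degenerate Beltrami
equations.

Counting real roots by sign changes is familiar for special domains where the
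curve is known explicitly, see \cite{P,DM,BK}. Huang \cite{H} describes frozen
regions of general polygons by real critical points, building on
\cite{KO,ADPZ}. The idea of proving minimality by continuing
$\nabla\sigma(\nabla h)$ into the facets as a field of subgradients is also
not new, see \cite{ADPZ,BB,BO}. The study of the lowest stepped surface goes
back to Thurston \cite{T}.

\section{Interlacing polynomials}

\subsection{Polygons}

Number the sides $S_1,\dots,S_{3d}$ of $C$ clockwise, so that $S_k$ is
parallel to the basis vector $e_k$. Indices of sides are taken modulo $3d$ and
indices of coordinates modulo $3$. We use the same letters for objects in
space and for their projections. The sides $S_k$ and $S_{k+1}$ meet at a
corner $V_k$ and span a plane
$$
\Pi_k=\{x_{k-1}=t_k\}\,.
$$
The functions $\rho_k=x_{k-1}-x_{k+1}$ descend to the plane, where
$(\rho_1,\rho_2,\rho_3)=(y,-x,x-y)$. The side $S_k$ projects into the line
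$$
\ell_k=\{a_k=0\}\,,\qquad a_k=\rho_k-(t_k-t_{k-1})\,.
$$

We call the directions $e_j$ \emph{up} and the directions $-e_j$ \emph{down}.
The projections of $e_k,e_{k+1}$ form a positively oriented basis, and the
boundary turns right at a convex corner. Hence the two sides leave a convex
corner either both upward (a \emph{valley}) or both downward (a \emph{peak}).
At a reflex corner one goes up and the other down.

\subsection{Interlacing systems}

We regard polynomials in $u$ of degree at most $d$ as binary forms of degree
$d$, so that $\infty$ may be a root. Signs and order on an arc of $\R\bP^1$
refer to an oriented projective coordinate in which that arc is finite.

Let $f=(A_1,A_2,B)$ be a triple of real forms of degree $d\ge1$. Define $A_3$
by
$$
A_1+A_2+A_3=cB
$$
and set $A_{k+3}=A_k$. We call $f$ an \emph{interlacing system} if
$A_1A_2A_3$ has $3d$ distinct roots $p_1,\dots,p_{3d}\in\R\bP^1$, in
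increasing cyclic order, such that
\begin{equation}\label{fit}
A_k(p_k)=0\,,\qquad B(p_k)=-[\lambda_k]\,A_{k+1}(p_k)
\end{equation}
for some real numbers $\lambda_k$. This is an open condition on $(f,c)$, and
the $\lambda_k$ depend smoothly on $(f,c)$. The system \emph{fits} $C$ if
$\lambda_k=t_k-t_{k-1}$ for all $k$.

\begin{Theorem}\label{exist}
If $C$ is generic and feasible, then for every $c\in\R$ there is an
interlacing system that fits $C$.
\end{Theorem}

This is proved in Section \ref{s_exist}. We first collect some properties of
interlacing systems. From \eqref{fit} we get
\begin{equation}\label{ratio}
A_{k-1}(p_k)=-e^{c\lambda_k}A_{k+1}(p_k)\,.
\end{equation}
Thus, on the open arc $I_k=(p_k,p_{k+1})$, the forms $A_k$ and $A_{k+1}$ have
one sign and $A_{k+2}$ has the other. The zeros and poles of $A_{k+1}/A_k$ are
real and alternate, so its residues all have the same sign. As it falls from
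$+\infty$ to $0$ along $I_k$, it is decreasing between its poles, has no real
critical points, and satisfies
\begin{equation}\label{herg}
\Im\,(A_{k+1}/A_k)>0\quad\text{on}\quad\bH=\{\Im u<0\}\,.
\end{equation}

\begin{Lemma}\label{sum}
Every interlacing system satisfies $\sum\lambda_k=0$.
\end{Lemma}

\begin{proof}
Take all $p_k$ finite and multiply the numbers
$e^{c\lambda_k}=|A_{k-1}(p_k)/A_{k+1}(p_k)|$. Each leading coefficient and
each distance $|p_j-p_k|$ occurs equally often in the numerator and in the
denominator. This settles $c\ne0$, and $c=0$ follows by continuity in $c$.
\end{proof}

\subsection{Counting roots}

For the rest of this section, let $f$ fit $C$. To a point $X=(x,y)$ we
associate the form
$$
F_X=B+[x]A_1+[y]A_2\,.
$$
It equals $c^{-1}e^{cx_3}\sum e^{-cx_j}A_j$ for $c\neq0$ and $B-\sum x_jA_j$
for $c=0$. So, up to a positive factor depending on $X$, it is cyclically
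symmetric:
\begin{equation}\label{sym}
F_X\ \propto\ B+[-\rho_{k+1}]A_k+[\rho_k]A_{k+1}\qquad\text{for every }k\,.
\end{equation}
By \eqref{fit}, $F_X(p_k)$ has the sign of $a_k(X)A_{k+1}(p_k)$. In
particular, $F_X$ is never identically zero.

Suppose $X$ lies on none of the lines $\ell_k$. Call an arc $I_k$ \emph{odd}
or \emph{even} according to the number of roots of $F_X$ in it, and
\emph{crowded} if that number is at least two. Roots are always counted with
multiplicity. Since $A_{k+1}$ and $A_{k+2}$ have opposite signs on $I_k$,
\begin{equation}\label{odd}
I_k\text{ is odd}\iff a_k(X)\,a_{k+1}(X)>0\,.
\end{equation}

\begin{Proposition}\label{count}
There are $d$ odd arcs if $X\notin\Omega$, and $d-2$ if $X\in\Omega$.
\end{Proposition}

\begin{proof}
Far out on a generic ray, the $a_k$ have the signs of the $\rho_k$. As
$\rho_1+\rho_2+\rho_3=0$, exactly one arc in three is odd.

When $X$ crosses $\ell_k$ at a generic point, $I_{k-1}$ and $I_k$ change
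parity. (If several lines coincide, the corresponding pairs of arcs are
disjoint.) Along $\ell_k$, the functions $a_{k-1}$ and $a_{k+1}$ have opposite
slopes and vanish at the two ends of $S_k$. Hence $I_{k-1}$ and $I_k$ have
equal parities at a crossing on $S_k$, and opposite parities at a crossing
elsewhere on $\ell_k$. So the count changes only across $\partial\Omega$, and
there by $2$.

It remains to find the sign. Inside $\Omega$ near a convex corner $V_k$ we
have $X=V_k+\alpha e_k+\beta e_{k+1}$ with $\alpha\beta>0$. Then
$a_ka_{k+1}=-\alpha\beta$, so $I_k$ is even, and the count goes up as $X$
leaves through $S_k$.
\end{proof}

Thus, outside $\Omega$, all roots are real and no arc is crowded. Inside
$\Omega$ only two roots are unaccounted for, and there are two possibilities:
\begin{itemize}
\item[(L)] $F_X$ has exactly one root in $\bH$, and no arc is crowded;
\item[(F)] all roots are real, and exactly one arc is crowded, with two or
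three roots.
\end{itemize}

\subsection{The curve $Q$}

\begin{Proposition}\label{curve}
The map $f:\C\bP^1\to\C\bP^2$ is an immersion and is birational onto its
image, which is therefore an irreducible real curve of degree $d$ and genus
zero. On the real line,
\begin{equation}\label{est}
|B|\le M\big(|A_k|+|A_{k+1}|\big)\,,\qquad
\big|(B/A_{k+1})'\big|\le M\,\big|(A_k/A_{k+1})'\big|\,,
\end{equation}
where $M$ is the maximum of the functions $\big|[\pm\rho_j]\big|$ on
$\overline\Omega$.
\end{Proposition}

\begin{proof}
Every $u\in\bH$ is a root of some $F_X$. For $c=0$ this holds because
$A_1(u),A_2(u)$ is a real basis of $\C$, by \eqref{herg}. For $c\ne0$ it
follows from the identity
$\sum_j\Im(\overline{A}_{j+1}A_{j+2})\,A_j=0$, whose coefficients are positive
by \eqref{herg}. Roots in $\bH$ persist when $X$ is moved slightly. So
Proposition \ref{count} shows that $X\in\overline\Omega$, that $u$ is a simple
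root, and that $F_X$ has no other root in $\bH$.

Now $F_X$ is a linear functional applied to $f$. It vanishes on $f(u)\neq0$
but not on $f'(u)$, so $f$ is an immersion at $u$, and also at $\bar u$. It is
an immersion at real points because $A_2/A_1$ is. If $f(u')=f(u)$ in
$\C\bP^2$, then $u'\in\bH$ by \eqref{herg} and $F_X(u')=0$, so $u'=u$.

Finally, let $u$ tend to a real point $u_0$. Both $u$ and $\bar u$ are roots
of $F_X$, so by compactness $u_0$ is a multiple root of $F_X$ for some
$X\in\overline\Omega$. In view of \eqref{sym}, this gives both estimates.
\end{proof}

\section{Proof of Theorem \ref{exist}}\label{s_exist}

\subsection{Strategy}

The lowest surface spanning $C$ determines a tree. For large $c$, this tree
tells us where to put the points $p_k$. We then show that the set of $c$ for
which a fitting system exists is open and closed.

\subsection{Stepped surfaces}\label{s_step}

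In this subsection $C$ need not be generic. The planes $\Pi_k$ cut $\R^3$ into
boxes, whose bounded two-dimensional faces we call \emph{tiles}. A
\emph{stepped surface} is a union of tiles that is the graph of an admissible
function.

Orient every rectangle with sides in coordinate directions so that its
projection is positively oriented. \emph{If a sum of such rectangles has
boundary $C$, taken counterclockwise, then it is the graph of an admissible
function.} Indeed, the projections cover almost every point as many times as
$\partial\Omega$ winds around it, so they tile $\Omega$. Neighbors meet in
space, because the sum has no boundary over $\Omega$.

\begin{Lemma}\label{step}
A feasible contour is spanned by a stepped surface.
\end{Lemma}

\begin{proof}
We push an admissible graph $\Sigma$ onto the tiles, in the manner of Federer
and Fleming. On each coordinate axis, choose a point in every gap between
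consecutive levels $t_k$. Since $\Sigma$ has measure zero, we may arrange that
it misses the resulting finite grid in $\R^3$. Let $\psi_j$ be a nondecreasing
piecewise linear function that fixes the levels on the $j$th axis and is
locally constant outside very small neighborhoods of the chosen points. Then
$\psi=(\psi_1,\psi_2,\psi_3)$ maps $C$ to itself and $\Sigma$ into the union
of the tiles. So $\psi_*\Sigma$ is an integer combination of tiles with
boundary $C$. Admissibility says that the three forms $dx_j\wedge dx_{j+1}$
are nonnegative on $\Sigma$, and pulling them back by $\psi$ multiplies them
by nonnegative functions. Hence all coefficients are nonnegative.
\end{proof}

A tile lies \emph{above} or \emph{below} one of its edges according as it
extends up or down from that edge.

\begin{Lemma}\label{side}
A tile of a stepped surface that borders a side from below lies in the plane
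$\Pi_k$ of the upper end $V_k$ of that side. One that borders it from above
lies in the plane of the lower end.
\end{Lemma}

\begin{proof}
The tile lies in the plane of one of the two ends, say $V_k$. It extends in
the direction of the other side at $V_k$ if the corner is convex, and in the
opposite direction if it is reflex. In both cases it extends up exactly when
the given side leaves $V_k$ upward.
\end{proof}

\subsection{The tropical curve}

\begin{Proposition}\label{tree}
Let $C$ be generic and feasible. There is a trivalent tree $\Gamma$, with $3d$
infinite legs, mapped to $\R^3$ with straight edges so that:
\begin{enumerate}
\item[(i)] each vertex lies on three of the planes $\Pi_k$, and its edges
leave it in the directions $e_1,e_2,e_3$ or $-e_1,-e_2,-e_3$;
\item[(ii)] the $k$th leg runs down the line in $\R^3$ containing $S_k$;
\item[(iii)] the legs on either side of any edge are cyclically consecutive.
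\end{enumerate}
\end{Proposition}

\begin{proof}
Take a stepped surface of least volume. It has no \emph{summit}, that is, no
vertex which is the top corner of three tiles, since these could be replaced
by the other three faces of their box. Call an interior edge \emph{convex} if
both its tiles lie below it, \emph{concave} if both lie above it, and
\emph{flat} otherwise. Tiles sharing a flat edge are coplanar.

\emph{Facets.} Start from a tile in $\Pi_k$ and move up across flat edges for
as long as possible. Let $v$ be the top corner of the last tile. Each of the
two edges of this tile at $v$ is either part of $C$ or convex, and a convex
one brings another tile with top corner $v$. So they are not both convex. If
neither is, $v$ is a corner of $C$. If one is, the two tiles fill an angle
greater than $\pi$ in the plane, and again $v$ is a corner. By Lemma
\ref{side} and genericity, $v=V_k$. Thus
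\begin{equation}\label{below}
\text{every tile of the surface in $\Pi_k$ is coordinatewise $\le V_k$.}
\end{equation}

\emph{Boundary vertices.} By \eqref{below} and Lemma \ref{side}, every tile
bordering a side lies below it. Hence no convex or concave edge ends inside a
side or at a peak. Denote a tile at a vertex by the directions of its two
edges there. At a valley with sides $e_1,e_2$, the tiles are $(e_1,-e_3)$ and
$(-e_3,e_2)$, and the edge $-e_3$ is concave. At a reflex corner with sides
$e_1,-e_3$, we have the tiles $(e_1,-e_2)$ and $(-e_1,-e_3)$. The gap between
them is filled by $(-e_2,-e_1)$, since the only alternative uses $(e_3,-e_1)$
and violates \eqref{below}. So the only nonflat edge is the convex edge
$-e_1$, which continues the upper side. The other corners are obtained by
permuting the coordinates.

\emph{Interior vertices.} The six directions project in the cyclic order
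$$
e_1,\ -e_3,\ e_2,\ -e_1,\ e_3,\ -e_2\,,
$$
and no two adjacent ones can be missing among the edges at a vertex. Up to
permutation, this leaves eight cases.
\begin{center}
\begin{tabular}{l|l|l|l}
missing & convex & concave & \\ \hline
$e_1,-e_1$ & & & \\
$e_1,e_2$ & $\pm e_3$ & & \\
$-e_1,-e_2$ & & $\pm e_3$ & \\
$-e_1,-e_2,-e_3$ & & $e_1,e_2,e_3$ & pit \\
$-e_1$ & $e_1$ & $-e_2,-e_3$ & bend \\ \hline
$e_1,e_2,e_3$ & $-e_1,-e_2,-e_3$ & & summit \\
$e_1$ & $e_2,e_3$ & $-e_1$ & \\
none & $e_1,e_2,e_3$ & $-e_1,-e_2,-e_3$ &
\end{tabular}
\end{center}
As there is no summit, a convex edge continues straight up until it runs into
a side at a reflex corner. This rules out the last two cases. Indeed, two
convex edges there would continue two sides lying in one plane $\Pi_k$. By
genericity these are $S_k$ and $S_{k+1}$, whose lines meet only at $V_k$.

\emph{The tree.} Follow $S_k$ down, and on along convex edges, until a valley
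or a bend is reached. Attach the $k$th leg there. Each valley receives two
legs and each bend one. Let $\Gamma$ consist of the legs and the concave
edges, with pits, bends, and valleys as vertices. Then (i) and (ii) hold.
There are no cycles, because every tile is joined to $C$ across flat edges.

At a vertex in $\Pi_k$, exactly two edges of $\Gamma$ lie in $\Pi_k$. Starting
from the $k$th leg and staying in $\Pi_k$, we must arrive at another leg in
that plane, and by genericity it is the $(k+1)$st. So $\Gamma$ is connected.
An edge lies in only two planes, hence on at most two of these paths, which
gives (iii).
\end{proof}

\subsection{Construction for large $c$}

Let $o=(o_1,o_2,o_3)$ be the starting point of leg $3d$. For $1\le j,k<3d$,
let $g_{jk}$ be the length of the common part of the paths in $\Gamma$ from
$o$ to the starting points of legs $j$ and $k$. By (i), the directions at each
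vertex sum to zero modulo $(1,1,1)$. So the direction of an edge pointing away
from $o$ is, modulo $(1,1,1)$, the sum of the directions $-e_j$ of the legs
beyond it. Consequently,
\begin{equation}\label{start}
\text{the $k$th leg starts at}\quad o-\sum_{j<3d}g_{jk}\,e_j
\quad\text{modulo }\R\,(1,1,1)\,.
\end{equation}
For $c>0$ set
$$
p_1=0\,,\qquad p_{k+1}=p_k+e^{-cg_{k,k+1}}\quad(k\le 3d-2)\,,\qquad
p_{3d}=\infty\,.
$$
By (iii), $g_{jk}=\min(g_{j,j+1},\dots,g_{k-1,k})$ for $j<k$, and hence
$$
\log|p_j-p_k|=-cg_{jk}+O(1)
$$
with a constant depending only on $d$. Define
$$
A_m(u)=\pm e^{co_m}\prod_{j<3d,\ j\equiv m\ (3)}(u-p_j)\,,\qquad
B=(A_1+A_2+A_3)/c\,,
$$
with signs such that $A_1,A_2>0>A_3$ on $I_1$. Following the sign changes
along the line, we see that $A_{k-1}/A_{k+1}$ is negative at every $p_k$. So
this is an interlacing system, with $\lambda_k$ given by \eqref{ratio}. By
\eqref{start}, $\lambda_k$ differs by $O(1/c)$ from the value of $\rho_k$ on
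the $k$th leg; for $k=3d$ the two are equal. By (ii), this value is
$\mu_k=t_k-t_{k-1}$.

To remove the error, let $\mu'$ range over a small closed ball about $\mu$ in
the hyperplane $\sum\mu'_k=0$. Move the planes $\Pi_k$ accordingly, keeping
$\Pi_{3d}$ fixed. The tree moves with them and retains (i)--(iii). The
construction then yields a continuous map $\mu'\mapsto\lambda(\mu')$, with
values in the same hyperplane by Lemma \ref{sum}, and
$\lambda(\mu')=\mu'+O(1/c)$ uniformly. For large $c$, the map
$\mu'\mapsto\mu+\mu'-\lambda(\mu')$ takes the ball into itself. By Brouwer's
theorem it has a fixed point, and there $\lambda(\mu')=\mu$. This system
fits $C$.

\subsection{Deforming the system}

The following two lemmas complete the proof of Theorem \ref{exist}.

\begin{Lemma}\label{open}
The set of $c$ for which some system fits $C$ is open.
\end{Lemma}

\begin{proof}
The map $f\mapsto\lambda$ goes from an open subset of $\R^{3d+3}$ to a
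hyperplane of dimension $3d-1$. By the implicit function theorem, it suffices
to show that at a fitting system the kernel of its differential has dimension
at most $4$.

Let $\dot f$ lie in the kernel, and let $f_0,f_1$ be the partial derivatives
of $f$ in the two homogeneous variables. By \eqref{fit}, the point
$f(p_k)\in\bP^2$ is determined by $\lambda_k$, so it does not move to first
order. Hence $\det(f_0,f_1,\dot f)$ vanishes at all $3d$ points $p_k$. This
form has degree $3d-2$, so it is zero. Since $f$ is an immersion, $f_0$ and
$f_1$ are independent at every point of $\C\bP^1$. Therefore
$\dot f=\alpha_0f_0+\alpha_1f_1$, where the $\alpha_j$ are homogeneous of
degree one and have no poles. They are thus linear forms, and depend on four
parameters in all.
\end{proof}

\begin{Lemma}\label{closed}
For generic $C$, this set is also closed.
\end{Lemma}

\begin{proof}
Consider a sequence of fitting systems whose parameters $c$ converge. The
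constant $M$ in \eqref{est} stays bounded. By \eqref{herg}, all $d$ roots of
$E=A_1+iA_2$ lie in $\bH$. By an increasing affine change of $u$, move a root
nearest to the real axis to $-i$, and scale $f$ so that $|E(0)|=1$. All roots
of $E$ now have imaginary part at most $-1$, so its coefficients are bounded.
By \eqref{est}, so are those of $B$. Pass to a subsequence along which $f$
converges to some $f^*$ and every $p_k$ converges in $\R\bP^1$.

The polynomial $E^*$ has degree $m$ with $1\le m\le d$ and has no real roots.
The first estimate in \eqref{est} passes to the limit, so $B^*$ and the
$A^*_j$ have degree at most $m$. Regard them as forms of degree $m$. By the
same estimate, a common root of two of the $A_j^*$ on $\R\bP^1$ would be a
root of $B^*$, hence of all three, hence of $E^*$. So there is none. A nonzero
limit of real-rooted polynomials is real-rooted, so each $A^*_j$ vanishes
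somewhere on $\R\bP^1$, and it follows that none is identically zero.

The finite roots of the $A^*_j$ are the finite limits of the $p_k$. They come
from consecutive indices $k=l+1,\dots,l+r$, and they are distinct, since
otherwise two consecutive ones would coincide. Equation \eqref{fit} holds at
each of them. At most one $A^*_j$ vanishes at $\infty$, so $r=3m$ or $r=3m-1$.

In the second case, $\infty$ is a simple root of $A_k^*$ for $k=l+3m$, and we
check \eqref{fit} there. Any fixed large $R$ eventually lies in $I_{k-1}$, on
which $A_k/A_{k+1}$ is monotone. Integrating the second estimate in
\eqref{est} from $R$ to $p_k$ gives
$$
\left|\frac{B(R)}{A_{k+1}(R)}+[\lambda_k]\right|\le
M\left|\frac{A_k(R)}{A_{k+1}(R)}\right|\,.
$$
Pass to the limit $f^*$ and then let $R\to\infty$.

In both cases, $f^*$ is an interlacing system of degree $m$ with the numbers
$\lambda_{l+1},\dots,\lambda_{l+3m}$. Lemma \ref{sum} gives $t_{l+3m}=t_l$. By
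genericity $m=d$, and $f^*$ fits $C$.
\end{proof}

\section{Global minimality}\label{s_min}

Let $f$ fit $C$. For $X\in\Omega$ off the lines $\ell_k$, we select a root
$u(X)$ of $F_X$. In case (L) it is the root in $\bH$. In case (F) it is the
\emph{second smallest} root in the crowded arc. Put
\begin{equation}\label{zw}
z=-e^{cx}\frac{A_1(u)}{A_3(u)}\,,\qquad w=-e^{cy}\frac{A_2(u)}{A_3(u)}\,,
\qquad u=u(X)\,.
\end{equation}
Then $z+w=1$ and $w\ne0,1$, and $\Im w\ge0$ by \eqref{herg}. If $I_k$ is
crowded, the signs of the $A_j$ on $I_k$ show that $n(w)$ is the slope of
$\Pi_k$.

\begin{Theorem}\label{min}
There is an admissible function $h$ with $\nabla h=n(w)$. It is $C^1$ off the
lines $\ell_k$ and is the unique minimizer of $\cE$.
\end{Theorem}

\begin{proof}
We compute the distributional divergence of the complex vector field
$$
\Xi=(\log z,\log w)=\xi+i\pi(-n_2,n_1)\,.
$$
Since $|F_X(p_k)|$ is comparable to $|a_k(X)|$, the spherical distance from
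$u(X)$ to $p_k$ is at least a constant times $|a_k(X)|$. So $\Xi$ has at worst
logarithmic singularities along the lines, and $\Xi\in L^2(\Omega)$.

The discriminant of $F_X$ is a polynomial in $[x],[y]$. It has finitely many
zeros on each $\ell_k$, by \eqref{sym} and because $A_k$ has simple roots. Let
$Z$ be the finite set of these zeros and of the intersection points of
nonparallel lines. Finite sets will cause no trouble: a cutoff at distance
$\epsilon$ from a point has gradient bounded in $L^2$, so its effect on
$\int\Xi\cdot\nabla\phi$, for Lipschitz $\phi$, tends to zero with $\epsilon$.

\emph{Off the lines.} Here $u(X)$ is continuous. Indeed, when a conjugate pair
reaches the real axis it forms a multiple root, and a multiple root among two
or three is always the second smallest. Where the discriminant is nonzero,
differentiating $F_X(u)=0$ gives $w\,u_x=z\,u_y$. With $\zeta=-A_1/A_3$ and
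$w_y=-z_y$, we obtain the complex Burgers equation
$$
\dv\Xi=\frac{z_x}{z}+\frac{w_y}{w}
=c+\frac{\zeta'}{\zeta}\Big(u_x-\frac zw\,u_y\Big)=c\,.
$$
The zero set of the discriminant consists of finitely many smooth arcs and
points. As $\Xi$ is continuous, the equation holds weakly across it.

\emph{On the lines.} Let $X_0\in\Omega\setminus Z$ lie on one of the lines. Up
to a constant vector, $\Xi$ is the projection of
$-\sum\log(e^{-cx_j}A_j)\,e_j$. So the construction is cyclically symmetric,
and we may assume that the line is $y=\text{const}$. Near $X_0$,
\begin{equation}\label{div}
\dv\Xi=c+J\,\delta_{\text{line}}\,,
\end{equation}
where $J$ is the limit of $\log w$ from larger $y$ minus its limit from
smaller $y$. These limits are finite, since $u$ can approach $p_k$ only for
$k\equiv1$, and then $w\to1$.

All roots are simple near $X_0$, and $J=0$ if the same one is selected on both
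sides. This is so in case (L), and in case (F) unless a root crosses an end
$p_k$ of the crowded arc. Suppose one does, so that $X_0\in\ell_k$ and
$k\equiv1$. Since $X_0\notin S_k$, the arcs $I_{k-1}$ and $I_k$ have opposite
parities. Together they therefore hold exactly three roots $r_0<r_1<r_2$, one
of which equals $p_k$ at $X_0$. If it is $r_2$, then $r_1$ is selected on both
sides. Otherwise $r_2$ is selected on the side where $I_k$ is even, and $r_1$
on the other side. Write $V_k=(x_*,y_*)$. By \eqref{odd}, $I_k$ is even where
$(x-x_*)(y-y_*)>0$. The function $-A_2/A_3$ is positive and decreasing on
$[p_k,p_{k+1})$, which contains $r_1$ and $r_2$ at $X_0$. Hence
\begin{equation}\label{J}
\text{$J$ is real and}\quad (x-x_*)\,J<0\,.
\end{equation}

\emph{The function $h$.} The imaginary part of \eqref{div} now says that
$n(w)$ is curl-free on $\Omega$. So it is the gradient of a Lipschitz function
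$h$. Just inside a generic point of $S_k$, the arcs $I_{k-1}$ and $I_k$ are
both even, by the proof of Proposition \ref{count}. One of them contains the
root near $p_k$ and is thus crowded. So $h$ has the slope of $\Pi_{k-1}$ or
$\Pi_k$ there, and both planes contain $S_k$. After adding a constant, $h$ is
admissible.

\emph{Minimality.} Let $g$ be admissible and $\phi=g-h$. We claim that
$J\phi\le0$. Take $X_0\in\ell_k$ as above with $J\ne0$, so that $F_{X_0}$ has
the root $r_2\in I_k$. On $\ell_k$, the equation $F_X(u)=0$ reads
$$
[x]=-\big(B(u)+[y_*]A_2(u)\big)/A_1(u)\,.
$$
The right side is continuous on $[r_2,p_{k+1}]$, and its values at the two
ends correspond to $X_0$ and $V_k$. So for every $X$ strictly between $X_0$
and $V_k$, the form $F_X$ has a root in $I_k$ as well as the root $p_k$. If
$X\notin Z$, then $I_k$ is crowded on one side of the line near $X$. That side
lies in $\Omega$, and there $\nabla h=0$ and $\phi_x=g_x\ge0$. Thus $\phi$ is
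nondecreasing in $x$ along the segment from $V_k$ to $X_0$. As $\phi(V_k)=0$,
we get $(x-x_*)\phi\ge0$ at $X_0$, and \eqref{J} proves the claim.

Now test the real part of \eqref{div} against
$\operatorname{sign}(\phi)\max(|\phi|-\delta,0)$, cut off near $Z$. This
function has compact support in $\Omega\setminus Z$. Removing the cutoff and
letting $\delta\to0$ gives $\int(\xi\cdot\nabla\phi+c\phi)\ge0$. By
\eqref{sub},
$$
\cE(g)-\cE(h)\ \ge\ \int_\Omega(\xi\cdot\nabla\phi+c\phi)\,dx\,dy\ \ge\ 0\,,
$$
and the first inequality is strict unless $g=h$.
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{Generic contours}

Take $f$ from Theorem \ref{exist} and let $Q=0$ be its image. By Proposition
\ref{curve}, $Q$ is irreducible of degree $d$ and genus zero. By Theorem
\ref{min}, the functions $z,w$ of the limit shape are given by \eqref{zw} at
the liquid points off the lines $\ell_k$. There $F_X(u)=0$ gives
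$$
\big(\zeta,\ \omega,\ -[x]\zeta-[y]\omega\big)=-f(u)/A_3(u)\,.
$$
This proves \eqref{Q} off the lines, and by continuity on the whole liquid
region.

\subsection{Perturbing the contour}

\begin{Lemma}\label{dense}
Every feasible contour is a limit of generic feasible contours with the same
number of sides.
\end{Lemma}

\begin{proof}
Take a stepped surface spanning $C$, and think of $x_3$ as vertical. Choose
$\theta>0$ so that $\tau=x_1+\theta x_2$ separates the corners in each
horizontal plane. Lower every horizontal tile by $\epsilon$ times the value of
$\tau$ at its center. For every horizontal $\Pi_k$, lower $S_k\cup S_{k+1}$ by
$\epsilon\tau(V_k)$. For small $\epsilon>0$, the new contour $C'$ has distinct
horizontal planes.

The vertical tiles stack into columns, which end on horizontal tiles or sides.
Stretch each column to follow its ends. Wherever a horizontal tile bordered
another one or a side, insert a thin vertical rectangle. It is positively
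oriented, because the piece lying further in the positive direction has been
lowered more. For two tiles this is clear, and for a tile and a side it
follows from Lemma \ref{side}. The boundary of the resulting sum of rectangles
differs from $C'$ by a cycle made of vertical segments, and such a cycle is
zero. By Section \ref{s_step}, $C'$ is feasible. Repeat in the other two
directions.
\end{proof}

\subsection{Passing to the limit}

Let $C_\nu\to C$ be generic feasible contours, with domains $\Omega_\nu$,
limit shapes $h_\nu$, systems $f_\nu$, and polynomials $Q_\nu$ of norm one.
Along a subsequence, $Q_\nu\to Q\ne0$. Let $h$ be any minimizer for $C$.

The maximum $\delta_\nu$ of $|h_\nu-h|$ on the boundary of
$\Omega\cap\Omega_\nu$ tends to zero. Exchange the functions $h_\nu$ and
$h+\delta_\nu$ on the set where the first is larger. This preserves both
boundary conditions and the sum of the two energies, so it produces two
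minimizers. As $h_\nu$ is unique, the set is empty. The same argument bounds
$h_\nu$ from below, so $|h_\nu-h|\le\delta_\nu$ on $\Omega\cap\Omega_\nu$. In
particular, $h$ is unique.

Let $X$ be a liquid point of $h$ off the lines $\ell_k$. On a small closed
disc about $X$, the function $h_\nu(Y)-h(Y)-|Y-X|^2$ is $C^1$ for large $\nu$,
and attains its maximum at a point $X_\nu\to X$. Hence
$\nabla h_\nu(X_\nu)\to\nabla h(X)$. Equation \eqref{Q} for $Q_\nu$ at $X_\nu$
then gives \eqref{Q} for $Q$ at $X$. By continuity it holds on the whole
liquid region.

It remains to see that each component of $Q=0$ is rational. This is clear for
a line. Any other component has a point $q=(q_1:q_2:q_3)$, on no other
component, with $q_2/q_1$ finite and nonreal. It is a limit of points
$f_\nu(u_\nu)$. The $u_\nu$ are eventually nonreal, and a real affine
substitution makes $u_\nu=i$. After scaling and passing to a subsequence,
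$f_\nu\to f\ne0$. By \eqref{est}, one of $A_1,A_2$ has a nonzero limit, and
this limit has only real roots. Hence $f(i)\ne0$, and $f(i)$ represents $q$.
Since $f$ is real and $q$ is not, $f$ is a nonconstant map to $\C\bP^2$. As
$Q(f)=0$, it parameterizes the component through $q$, which therefore has
genus zero. \qed

\section{An explicit example}\label{s_ex}

We show that genericity cannot be dropped from the last assertion of Theorem
\ref{main}. Fix $c$. Let $H$ and $H'$ be the hexagons obtained by projecting
the cube $[0,1]^3$ and its translate by $(1-\epsilon,1-\epsilon,-1)$. They
overlap in the square $-1<x,y<-1+\epsilon$. Their union $\Omega$ is a polygon
of our class with $d=4$. Its two reflex corners $(1,1-\epsilon,0)$ and
$(1-\epsilon,1,0)$ both have the plane $x_3=0$.

An admissible function $g$ is nondecreasing in $x$ and $y$, so $g\ge0$ on
$H\setminus H'$ and $g\le0$ on $H'\setminus H$. Hence $\max(g,0)$ is
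admissible for $H$ and $\min(g,0)$ for $H'$. Since $\sigma(0,0)=0$, their
energies add up to $\cE(g)$. At a corner of a hexagon, the quadratic $F_X$ has
two distinct real roots, so by Theorem \ref{min} the limit shape coincides
nearby with the plane of that corner. For small $\epsilon$, the limit shapes
of $H$ and $H'$ therefore vanish on the overlap and glue to the limit shape of
$\Omega$. Thus $Q$ must be the product of two distinct conics.

No other two planes of this contour coincide, and the construction of Lemma
\ref{dense}, with $\theta<1$ or $\theta>1$, separates these two in either
order. Among nearby contours, feasibility depends only on the order of
parallel planes, as one sees by applying increasing maps to the three
coordinates. So all nearby contours are feasible, and the example lies in the
interior of the feasible set.

\begin{thebibliography}{99}

\bibitem{ADPZ}
K.~Astala, E.~Duse, I.~Prause, X.~Zhong,
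\emph{Dimer models and conformal structures},
Comm.\ Pure Appl.\ Math.\ (2026).

\bibitem{BB}
A.~I.~Bobenko, N.~Bobenko,
\emph{Dimers and M-curves: limit shapes from Riemann surfaces},
arXiv:2407.19462.

\bibitem{BK}
A.~Bufetov, A.~Knizel,
\emph{Asymptotics of random domino tilings of rectangular Aztec diamonds},
arXiv:1604.01491.

\bibitem{BO}
A.~Bufetov, E.~Obukhov,
\emph{The limit shape of uniform alternating sign matrices},
arXiv:2612.02173.

\bibitem{CKP}
H.~Cohn, R.~Kenyon, J.~Propp,
\emph{A variational principle for domino tilings},
J.\ Amer.\ Math.\ Soc.\ \textbf{14} (2001), 297--346.

\bibitem{DS}
D.~De Silva, O.~Savin,
\emph{Minimizers of convex functionals arising in random surfaces},
Duke Math.\ J.\ \textbf{151} (2010), 487--532.

\bibitem{DM}
E.~Duse, A.~Metcalfe,
\emph{Asymptotic geometry of discrete interlaced patterns: Part I},
arXiv:1412.6653.

\bibitem{H}
J.~Huang,
\emph{Height fluctuation for lozenge tilings of polygons},
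arXiv:2609.04789.

\bibitem{KO}
R.~Kenyon, A.~Okounkov,
\emph{Limit shapes and the complex Burgers equation},
Acta Math.\ \textbf{199} (2007), 263--302.

\bibitem{P}
L.~Petrov,
\emph{Asymptotics of random lozenge tilings via Gelfand--Tsetlin schemes},
arXiv:1202.3901.

\bibitem{T}
W.~Thurston,
\emph{Conway's tiling groups},
Amer.\ Math.\ Monthly \textbf{97} (1990), 757--773.

\end{thebibliography}
\end{document}
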